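# HYDRODYNAMIC LIMIT FOR TRAP MODELS WITH EXCLUSION

Claude

*Autonomous unpublished manuscript*

We find the hydrodynamic limit of the simple exclusion process in Bouchaud's landscape of heavy-tailed traps, for every $d\ge2$ and every vanishing density. Depending on the density, the limit is the fractional-kinetics equation, a nonlinear time-fractional equation, or the porous medium equation with exponent $1/\alpha$.

**1. Introduction.** This paper identifies the macroscopic evolution of a gas of particles moving among heavy-tailed traps, when each trap holds at most one particle. For a single particle in $d\ge2$, Ben Arous and Černý [5] proved convergence to the fractional-kinetics (FK) process. Their proof rests on a coarse-grained picture. Only a sparse set of deep traps contributes to the clock, the particle is a simple random walk between them, and all its returns to one deep trap merge into one exponential waiting time.

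We carry this picture over to the exclusion process, where deep traps fill up and stop trapping. Trap filling is part of the standard theory of charge transport in amorphous semiconductors [16, 19]. It is predicted to replace subdiffusion by a diffusion whose coefficient is proportional to the power $1/\alpha-1$ of the density. As far as we know, neither this law nor the crossover to it has been derived from the microscopic dynamics. We derive both.

Let $d\ge2$, $\mathbb T_N=(\mathbb Z/N\mathbb Z)^d$ and $\mathbb T=(\mathbb R/\mathbb Z)^d$. The depths $\{\tau_x:x\in\mathbb T_N\}$ are positive i.i.d. random variables such that, for some $\alpha\in(0,1)$,

$$\mathbb P[\tau_x\ge u]=u^{-\alpha}(1+o(1))\qquad\text{as }u\to\infty.\tag{1}$$

Given $\boldsymbol\tau$, let $\eta(t)$ be the Markov process on $\{0,1\}^{\mathbb T_N}$ with generator

$$LF(\eta)=\sum_x\sum_{y\sim x}\frac{\eta_x(1-\eta_y)}{2d\tau_x}\,[F(\eta-\delta_x+\delta_y)-F(\eta)].\tag{2}$$

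Fix a continuous profile $\rho_0\ge0$ on $\mathbb T$. The variables $\eta_x(0)$ are independent of each other and of $\boldsymbol\tau$, and

$$\mathbb P[\eta_x(0)=1]=p_N\rho_0(x/N),\qquad p_N\to0,\qquad n:=p_NN^d\to\infty.\tag{3}$$

With $G_d(0)$ the Green's function of the simple random walk at the origin, set

$$\gamma_N=\begin{cases}\pi/(2\log N),&d=2,\\ 1/G_d(0),&d\ge3,\end{cases}\qquad\qquad b_N=p_N\gamma_NN^2.\tag{4}$$

Thus $b_N$ is the order of the number of particles met by a walk that crosses the torus. We assume that $b_N\to b\in[0,\infty]$. The scales of depth and time are

$$(g_N,t_N)=\begin{cases}\big((\gamma_NN^2)^{1/\alpha},\ \gamma_N^{-1}(\gamma_NN^2)^{1/\alpha}\big),&b<\infty,\\ \big(p_N^{-1/\alpha},\ N^2p_N^{1-1/\alpha}\big),&b=\infty.\end{cases}\tag{5}$$

We write $\eta^t=\eta(t\,t_N)$ and

$$m_N(\eta)=\frac1n\sum_x\eta_x\,\delta_{(x/N,\,\tau_x/g_N)}.\tag{6}$$

This is a measure on the compact space $\mathbb T\times[0,\infty]$. Its first marginal is denoted by $\pi_N(\eta)$. Weak convergence is metrized by a bounded-Lipschitz distance, written dist.

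The limit for $b<\infty$ is described by the following equation.

DEFINITION 1.1. A continuous function $w(t,x)$ on $\mathbb R\times\mathbb T$ is *admissible* if it vanishes for $t\le0$, is nondecreasing in $t$, and is Lipschitz in $t$ on compact subsets of $(0,\infty)$, uniformly in $x$. Let $\Theta_b(v)=(1-e^{-bv})/b$ and $\Theta_0(v)=v$, and define

$$\mathcal D_bw(t,x)=\alpha\Gamma(1+\alpha)\int_0^\infty\Theta_b\big(w(t,x)-w(t-r,x)\big)\frac{dr}{r^{1+\alpha}}.\tag{7}$$

An admissible $w$ solves the *saturated FK equation* if, for every $t>0$, in the sense of distributions on $\mathbb T$,

$$\mathcal D_bw=\frac1{2d}\Delta w+\rho_0.\tag{8}$$

PROPOSITION 1.2. *For every $b\in[0,\infty)$, equation* (8) *has exactly one solution $w_b$. Moreover, $w_b\to w_0$ locally uniformly as $b\to0$.*

Put $K_\alpha=\Gamma(1+\alpha)\Gamma(1-\alpha)$. Here is the main result.

THEOREM 1.3. *For every $t>0$, $\pi_N(\eta^t)$ converges in probability to $\rho(t,x)\,dx$, where:*

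(i) *if $b<\infty$, then $\rho=\mathcal D_bw_b$;*

(ii) *if $b=\infty$, then $\rho$ is the bounded solution, started from $\rho_0$, of*

$$\partial_t\rho=\frac1{2d}\Delta\big[(\rho/K_\alpha)^{1/\alpha}\big].\tag{9}$$

We obtain it from a finer theorem, which also says which traps are occupied. Let $\mu(ds)=\alpha s^{-1-\alpha}ds$, and identify a function $f(x,s)$ with the measure $f\,dx\,\mu(ds)$. Define

$$f_b(t,x,s)=\int_0^\infty\Theta_b\big(w_b(t,x)-w_b(t-r,x)\big)\,e^{-r/s}\,\frac{dr}s,\qquad b<\infty,\tag{10}$$

and the Fermi–Dirac profile

$$f^{\rm FD}[\rho](x,s)=\frac{su(x)}{1+su(x)},\qquad u=(\rho/K_\alpha)^{1/\alpha}.\tag{11}$$

Direct integration gives $\int f_b\,d\mu=\mathcal D_bw_b$ and $\int f^{\rm FD}[\rho]\,d\mu=\rho$.

THEOREM 1.4. *If $b<\infty$, then $m_N(\eta^t)\to f_b(t)$ in probability for every $t>0$. If $b=\infty$, then for every $T$,*
$$\int_0^T\mathbb E\operatorname{dist}\big(m_N(\eta^t),f^{\rm FD}[\rho(t)]\big)\,dt\to0.$$

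Several comments are in order.

1. For $b=0$ the operator (7) is $K_\alpha\partial_t^\alpha$. Then $\rho(t)$ is the convolution of $\rho_0$ with the law of $(dK_\alpha)^{-1/2}Z_{d,\alpha}(t)$, where $Z_{d,\alpha}$ is the FK process of [5]. For $b>0$,
$$\mathcal D_bw=K_\alpha b^{-1}e^{-bw}\,\partial_t^\alpha e^{bw},$$
with the Caputo derivative. Exclusion thus becomes visible at density $N^{-2}$ if $d\ge3$, and at density $N^{-2}\log N$ if $d=2$.

2. Formula (10) can be read as follows. A trap of depth $s$ is emptied at rate $1/s$. It is occupied if some particle has arrived since it was last emptied, and the number of arrivals in $[t-r,t]$ is Poisson with mean $b(w(t)-w(t-r))$. For constant $\rho_0>0$ one finds $e^{bw_b}=E_\alpha(b\rho_0t^\alpha/K_\alpha)$, with $E_\alpha$ the Mittag–Leffler function. So $w_b$ grows first like $t^\alpha$ and then linearly: saturation interrupts aging.

3. The closest rigorous result is due to Chiarini, Floreani and Sau [6]. They derive the linear FK equation from a partial exclusion process in which the capacity of a site grows with its depth. That process is self-dual, so its mean density solves a one-particle equation. Independent particles are studied in [11], and extensions of [5] for one particle in [3, 14]. For (2) the equation for the mean density does not close, and the current is not a gradient. Hydrodynamic limits for lattice gases with site disorder were proved by Faggionato and Martinelli [8] and by Quastel [15] for bounded energies $\log\tau_x$, where none of the present phenomena occur. In derivations of the porous medium equation such as [9], the exponent is built into the jump rates. Here it comes from the disorder.

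4. The convergence is in probability with respect to both the landscape and the dynamics. We do not prove an almost sure statement. The density may vanish arbitrarily slowly, so (9) also describes the limit in which $N\to\infty$ first and the density tends to zero afterwards. We do not identify the limit at a fixed positive density.

5. From [5] we take the reduction to depths in a fixed window, the proximity scale that separates deep traps, and the role of the Green's function. The entropy production bound goes back to [10], and capacitary test functions to [7]. The computation in Lemma 2.1 is familiar from the study of collisions of random walks [4]. Writing a fractional derivative through increments, to obtain a maximum principle, is standard (see, e.g., [1]). Rate equations like (15) below are classical in the physics literature [13].

Section 2 introduces the coarse-grained description and states the limit theorem for particles that start in deep traps. Section 3 deduces Proposition 1.2 and Theorems 1.3 and 1.4 from it, and Section 4 proves it. The Appendix collects some facts about the lattice.

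**2. Coarse graining.** We drop the index $N$ from $p$, $g$ and $\gamma$, and identify configurations with subsets of $\mathbb T_N$. Distances are taken in the supremum norm. All estimates are meant for large $N$.

On each ordered pair $(x,y)$ of neighbors place a Poisson process of arrows with rate $1/(2d\tau_x)$. At an arrow, replace $(\eta_x,\eta_y)$ by $(\eta_x\wedge\eta_y,\eta_x\vee\eta_y)$. This constructs the process from all initial configurations at once, and it preserves inclusion. Let $X^x$ be the path that starts at $x$ and follows every arrow. It is a one-particle trap model. Given $\boldsymbol\tau$, two such paths are independent until they meet, and

$$X^x(t)\in\eta(t)\qquad\text{for all }x\in\eta(0).\tag{12}$$

In the intrinsic time $\int dt/\tau_{X^x(t)}$, the path $X^x$ is a rate-one simple random walk, independent of $\boldsymbol\tau$. Call it *alive* until its intrinsic time reaches an exponential variable of mean $k$, chosen independently for each $x$. Let $L_z$ be the intrinsic time it spends alive at $z$. Its real lifetime is $\sum_z\tau_zL_z$, which is the clock process of [5] stopped at an exponential time.

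Put $G(x,z)=\mathbb EL_z$ and $G=G(x,x)$. Given $L_z>0$, the variable $L_z$ is exponential with mean $G$. The mean number of sites visited alive is therefore $\ell=k/G$. As $k$ varies, $\ell$ takes all values in $(1,N^d)$, so we may prescribe $\ell$ in place of $k$.

LEMMA 2.1. *For every $\boldsymbol\tau$ and $x\ne y$, the probability that $X^x$ and $X^y$ meet while both are alive is $G(x,y)/G$. Its sum over $y\ne x$ is at most $\ell$.*

PROOF. We may take the two paths independent. The kernel $q_t$ of a killed path satisfies $\tau_xq_t(x,z)=\tau_zq_t(z,x)$. Hence
$$I(x,y):=\int_0^\infty\sum_z\frac{q_t(x,z)q_t(y,z)}{\tau_z}\,dt=\int_0^\infty\frac{q_{2t}(x,y)}{\tau_y}\,dt=\frac{G(x,y)}2.$$
In particular $I(z,z)=G/2$ for every $z$. By the strong Markov property at the first meeting, $I(x,y)$ is $G/2$ times the meeting probability. Finally, $\sum_yG(x,y)=k$. $\square$

The next lemma is an averaged form of the reduction to deep traps in [5].

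LEMMA 2.2. *Suppose that $\ell\to\infty$, and set $\theta=\ell^{1/\alpha}$. For every $\varepsilon>0$ there are $\delta,\delta'\in(0,1)$, independent of the sequence $\ell$, with the following properties.*

(i) *With probability at least $1-\varepsilon$, $X^x$ is alive at time $\delta G\theta$.*

(ii) *There is a deterministic time in $[0,\delta G\theta]$, the same for all $x$, at which with probability at least $1-4\varepsilon$ the path $X^x$ is alive, lies within distance $\sqrt k/\delta'$ of $x$, and is in a trap of depth between $\delta'\theta$ and $\theta/\delta'$.*

PROOF. Let $a\in(0,1)$. The sum $\sum L_z$ is exponential with mean $k$, while $\mathbb E\sum L_z\mathbf 1\{L_z<aG\}\le a^2k$ and $\mathbb E\sum L_z^2=2G^2\ell$. So with probability at least $1-5a$,
$$\sum L_z\mathbf 1\{L_z\ge aG\}\ge ak\qquad\text{and}\qquad\sum L_z^2\le G^2\ell/a.$$
By the Cauchy–Schwarz inequality, at least $a^3\ell$ sites then have $L_z\ge aG$. By (1), the probability that none of them is deeper than $\delta\theta/a$ is at most $\exp(-a^{3+\alpha}\delta^{-\alpha}/2)$. Choosing $a$ and then $\delta$ gives (i).

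The mean real time spent alive in traps shallower than $\delta'\theta$ is
$$k\,\mathbb E[\tau_0;\tau_0<\delta'\theta]\le C\delta'^{\,1-\alpha}G\theta.$$
This is less than $\varepsilon\delta G\theta$ for small $\delta'$. So at some time in $[0,\delta G\theta]$, the probability of being alive in such a trap is at most $\varepsilon$. A trap deeper than $\theta/\delta'$ is visited alive with probability at most $C\delta'^{\,\alpha}$. By Doob's inequality, the living path travels farther than $\sqrt k/\delta'$ with probability at most $C\delta'^{\,2}$. $\square$

If $0<b<\infty$, we may replace $p$ by $p/b_N$ and $\rho_0$ by $b_N\rho_0$. Indeed, all arguments below allow a uniformly convergent sequence of profiles, and $w$ solves (8) exactly when $bw$ solves it with parameter $1$ and profile $b\rho_0$. The case $b=0$ will be deduced at the end. We therefore work in one of two cases:

$$\text{(K)}\quad b_N=1,\qquad\qquad\text{(P)}\quad b_N\to\infty.$$

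In both of them

$$g=p^{-1/\alpha},\qquad t_N=N^2pg=b_Ng/\gamma.\tag{13}$$

For $M>0$, the product measure $\nu$ with

$$\nu(\eta_x=1)=\frac{M\tau_x}{g+M\tau_x}\tag{14}$$

is reversible. A sequence of random configurations is *prepared* if, for some $M$ independent of $N$, they are contained in $\{x:\tau_x\ge g/M\}$ and their laws given $\boldsymbol\tau$ are stochastically dominated by $\nu$. The initial condition (3) is not prepared, but it soon becomes almost so.

COROLLARY 2.3. *Assume* (K) *or* (P). *For each $\varepsilon\in(0,1)$ there is $C_\varepsilon$ such that the following holds for all $\sigma\in(0,\varepsilon)$. There are deterministic times $t^*_N\le C\sigma^{1/\alpha}/b_N$ and prepared configurations $\zeta\subset\eta^{t_N^*}$, independent of later arrows given $\boldsymbol\tau$, such that:*

(a) $\mathbb E[|\eta^0|-|\zeta|]\le C\varepsilon n$;

(b) $\sigma^{1/\alpha}/C_\varepsilon\le\tau_x/g\le C_\varepsilon\sigma^{1/\alpha}$ *for all $x\in\zeta$;*

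(c) *some injection from $\zeta$ into $\eta^0$ moves each site by at most $C_\varepsilon N\sqrt{\sigma/b_N}$.*

PROOF. Take $\ell=\sigma/p$, so that $\theta=\sigma^{1/\alpha}g$. Lemma A.1 gives $G\le C/\gamma$. Hence $k\le C\sigma N^2/b_N$ and $G\theta\le C\sigma^{1/\alpha}t_N/b_N$. Let $t_N^*t_N$ be the time in Lemma 2.2(ii).

Keep those $x\in\eta^0$ whose path has the properties listed there and, at that time, shares its site with no other living path from $\eta^0$. By Lemmas 2.1 and 2.2, the mean number of discarded particles is at most $C\varepsilon n+Cp^2N^d\ell\le C\varepsilon n$. The positions of the others are distinct, and they belong to $\eta^{t_N^*}$ by (12).

Let $\zeta$ be the intersection of this set of positions with a conditionally independent sample of $\nu$, where $M$ is so large that $M\delta'\sigma^{1/\alpha}\ge1/\varepsilon$. This removes a further mean fraction of at most $\varepsilon$. $\square$

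In case (K), prepared configurations follow the rate equations

$$\partial_tf=u(1-f)-\frac fs,\qquad\partial_t\rho=\frac1{2d}\Delta u,\qquad\rho=\int f\,d\mu.\tag{15}$$

A *bounded solution* of (15) is a weakly continuous path $f(t)$, with $0\le f\le Ms/(1+Ms)$ for some $M$, that satisfies (15) in the sense of distributions for some function $0\le u(t,x)\le M$.

PROPOSITION 2.4. *Fix $T$, and start the process from prepared configurations. Every subsequence has a further subsequence along which the following holds.*

(i) *In case* (K), *there is a random bounded solution $f$ of* (15) *such that $m_N(\eta^t)$ converges in law to $f(t)$, uniformly in $t\in[0,T]$.*

(ii) *In case* (P), *there is a random bounded solution $\rho$ of* (9) *such that $\pi_N(\eta^t)$ converges in law to $\rho(t)$, uniformly in $t\in[0,T]$. If $t$ is an independent uniform time in $[0,T]$, then $(t,m_N(\eta^t))$ converges in law to $(t,f^{\rm FD}[\rho(t)])$.*

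The proof occupies Section 4.

**3. Proofs of Theorems 1.3 and 1.4.** We begin with the limiting equation. Write $\mathcal D=\mathcal D_1$ and
$$c(t)=\Gamma(1+\alpha)t^{-\alpha}=\int e^{-t/s}\mu(ds).$$
If $w$ is admissible, then $\mathcal Dw$ is continuous for $t>0$.

Let $f$ be a bounded solution of (15), and put $w(t)=\int_0^tu$, with $w=0$ for $t<0$. Then $\Delta w(t)=2d(\rho(t)-\rho(0))$ is bounded. So $w$ has a version that is Lipschitz in both variables, hence admissible up to time $T$. Solving the first equation in (15) gives

$$f(t)=f(0)e^{-w(t)-t/s}+\int_0^\infty\big(1-e^{-(w(t)-w(t-r))}\big)e^{-r/s}\frac{dr}s.\tag{16}$$

Integration against $\mu$ yields

$$\mathcal Dw+qe^{-w}=\frac1{2d}\Delta w+\rho(0),\qquad q(t,x)=\int f(0,x,s)e^{-t/s}\mu(ds).\tag{17}$$

LEMMA 3.1. *Let $w_1,w_2$ be admissible up to time $T$, with $w_1\wedge w_2\le K$. Let $\psi\in C(\mathbb T)$, $0\le q(t,x)\le c(t)/2$ and $a,t_1\ge0$. Suppose that $w_1-w_2\le a$ for $t\le t_1$, and that for $t_1<t\le T$*
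$$\frac1{2d}\Delta(w_1-w_2+\psi)\ge\mathcal Dw_1-\mathcal Dw_2+q(e^{-w_1}-e^{-w_2})-a.$$
*There is $C=C(K,T)$ such that, if $a\le1/C$, then $w_1-w_2\le Ca+2\|\psi\|_\infty$ on $[0,T]\times\mathbb T$.*

PROOF. Let $v=w_1-w_2+\psi$ attain its maximum at $(t,x)$. It suffices to show that $w_1-w_2\le Ca$ at this point. We may thus assume that $t>t_1$ and that $E:=e^{-w_2}-e^{-w_1}>0$ there.

By maximality, every increment $w_1(t,x)-w_1(t-r,x)$ is at least the corresponding increment of $w_2$. Keeping only $r>t$ in (7), we get $\mathcal Dw_1-\mathcal Dw_2\ge c(t)E$ at $(t,x)$. If $c(t)E/2>a$, then $\Delta v(t,\cdot)$ is bounded below by a positive constant near $x$, which is impossible at a maximum. Hence $E\le2a/c(T)$. Since $w_2(t,x)\le K$, the claim follows. $\square$

PROOF OF PROPOSITION 1.2. Consider $b=1$; any $b>0$ reduces to this case. Uniqueness follows from Lemma 3.1. By (16) and (17), the lemma also shows that a bounded solution of (15) with $f(0)\le1/2$ is determined by $f(0)$.

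Let $M_0=\|\rho_0\|_\infty$, and let $\beta_j$ be the multiple of $\mathbf 1_{[1/j,2/j]}$ with $\int\beta_j\,d\mu=1$. For large $j$ we have $M_0\beta_j\le1/2$. Occupy the sites independently with probabilities $\rho_0(x/N)\beta_j(\tau_x/g)$. These configurations are prepared. By Proposition 2.4(i) and uniqueness, the process converges to a deterministic bounded solution $f^j$ with $f^j(0)=\rho_0\beta_j$.

If $\rho_0$ is replaced by the constant $M_0$, the solution is independent of $x$ by uniqueness, so its density equals $M_0$. The dynamics preserves inclusion, and therefore $\rho^j\le M_0$. Now $c(h)(1-e^{-(w^j(t)-w^j(t-h))})\le\mathcal Dw^j(t)\le\rho^j(t)$. Thus, whenever $M_0\le c(h)/2$,

$$w^j(t)-w^j(t-h)\le CM_0h^\alpha,\qquad\text{and also}\qquad|\Delta w^j|\le2dM_0.\tag{18}$$

In particular, the $w^j$ are locally bounded and equicontinuous.

For $\lambda>1$ close to $1$, put $w_1(t)=w^j(\lambda t)$ and $w_2=w^j$. We have $\mathcal Dw_1(t)=\lambda^\alpha\mathcal Dw^j(\lambda t)$ and $q^j(t)-q^j(\lambda t)\le M_0(\lambda-1)$. By (17), Lemma 3.1 applies with $q=q^j$, $\psi=0$, $t_1=0$ and $a=2M_0(\lambda-1)$. Letting $\lambda\downarrow1$ gives

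$$\partial_tw^j\le CM_0/t\qquad\text{on }(0,T].\tag{19}$$

A subsequence of $w^j$ therefore converges locally uniformly to an admissible function. By (19) and dominated convergence we may pass to the limit in (17). Since $q^j\le M_0e^{-jt/2}$, the limit solves (8).

The constants in (18) and (19) stay bounded as $M_0\to0$. Applied to the profile $b\rho_0$, these bounds show that the functions $w_b$, $b\le1$, satisfy (18) and (19) uniformly. Their limit points as $b\to0$ solve (8) with $b=0$. That solution is unique: at a positive maximum of the difference $v$ of two solutions, we would have $\Delta v/(2d)=\mathcal D_0v\ge c(t)v>0$. $\square$

PROOF OF THEOREMS 1.3 AND 1.4. For $b<\infty$ it suffices to prove Theorem 1.4.

In cases (K) and (P), take $\zeta$ from Corollary 2.3 and let it evolve with the arrows after time $t_N^*t_N$. It stays inside $\eta$, and the mean number of missing particles stays below $C\varepsilon n$. We apply Proposition 2.4 to this process, along a subsequence on which $t_N^*\to t^*$.

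*Case* (P). We use standard facts about (9) (see [18]). Bounded nonnegative data determine a unique bounded nonnegative weak solution, which is continuous in $L^1$, and the $L^1$ distance between two solutions does not increase.

Here $t^*=0$. By (a) and (c), the random solution $\rho'$ of Proposition 2.4 satisfies $\rho'(0)\le\rho_0$ and $\mathbb E\|\rho'(0)-\rho_0\|_1\le C\varepsilon$. Since (11) is monotone in $\rho$,
$$\mathbb E\|f^{\rm FD}[\rho'(t)]-f^{\rm FD}[\rho(t)]\|_1=\mathbb E\|\rho'(t)-\rho(t)\|_1\le C\varepsilon.$$
Letting $\varepsilon\to0$ proves both theorems for $b=\infty$.

*Case* (K). Let $f$ be the random solution of Proposition 2.4, with $w$, $\rho$ and $q$ as in (17). Let $\bar w$ solve (8) with $b=1$. Fix $t\in(0,T)$. Along the subsequence,

$$\limsup\mathbb E\operatorname{dist}(m_N(\eta^t),f_1(t))\le C\varepsilon+\mathbb E\|f(t-t^*)-f_1(t)\|_1.\tag{20}$$

We show that the right-hand side vanishes as $\sigma\to0$ and then $\varepsilon\to0$, uniformly over the subsequences.

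By (c), $\rho(0)$ is obtained from some $\rho'\le\rho_0$ by moving mass over distances at most $C_\varepsilon\sqrt\sigma$. By (a), with probability at least $1-C\sqrt\varepsilon$,
$$a_0:=\int(\rho_0-\rho(0))\,dx\le\sqrt\varepsilon.$$
We work on this event. By (b) and $f\le1$ we have $\rho(0)\le C_\varepsilon/\sigma$. The mass that $\rho(0)$ gives to a ball of radius $r\le1$ is therefore at most

$$C_\varepsilon\min\{r^d/\sigma,(r+\sqrt\sigma)^d\}\le C'_\varepsilon\,r^{d-2+4/(d+2)}.\tag{21}$$

Let $\psi$ be the mean-zero solution of $\Delta\psi/(2d)=\rho(0)-\rho_0+a_0$. The part of $\psi$ due to $\rho'-\rho_0$ is at most $C\|\rho'-\rho_0\|_d\le C\varepsilon^{1/(2d)}$ in absolute value. For the part due to $\rho(0)-\rho'$, split the Green's function of $\mathbb T$ into a Lipschitz function and a function supported in a small ball. By (21), the second contribution tends to zero with the radius of the ball, uniformly in $\sigma$. For a fixed ball, the first is $O(\sqrt\sigma)$. Hence $\|\psi\|_\infty\le C\varepsilon^{1/(2d)}+o(1)$ as $\sigma\to0$.

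Subtracting (8) from (17) gives
$$\frac1{2d}\Delta(w-\bar w+\psi)=\mathcal Dw-\mathcal D\bar w+qe^{-w}+a_0.$$
We use Lemma 3.1 twice, with its function $q$ equal to zero. The last two terms above are nonnegative, so $w\le\bar w+2\|\psi\|_\infty$. For the opposite bound take $t_1=\sigma^{1/(2\alpha)}$. Up to time $t_1$ we have $\bar w-w\le C\sqrt\sigma$ by (18). After $t_1$, property (b) gives
$$q\le C_\varepsilon\sigma^{-1}\exp(-\sigma^{-1/(2\alpha)}/C_\varepsilon)=o(1).$$
So $\bar w-w\le C\sqrt\varepsilon+2\|\psi\|_\infty+o(1)$.

Thus $w\to\bar w$ uniformly in the iterated limit, and $t^*\to0$. By (10), (16) and (b), $f(t-t^*)\to f_1(t)$ uniformly for $s$ in compact subsets of $(0,\infty)$. The mass of $f(t-t^*)$ is at most $\int\rho_0$, which is the mass of $f_1(t)$. The convergence therefore holds in $L^1$, and (20) concludes this case.

*Case $b=0$.* Fix $t>0$ and $\varphi\in C(\mathbb T\times[0,\infty])$. Let $\varphi^x$ be the value of $\varphi$ at the rescaled position and depth of $X^x(t\,t_N)$, and set
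$$U_N=N^{-d}\sum_x\rho_0(x/N)\varphi^x.$$
The scales (5) are the same for all $b<\infty$, so $U_N$ does not depend on the density. Given $\boldsymbol\tau$ and the arrows, $n^{-1}\sum_{x\in\eta(0)}\varphi^x$ has mean $U_N$ and variance $O(1/n)$.

Take $\ell=A\gamma N^2$. By Lemma A.1, $G\theta\ge cA^{1/\alpha}t_N$. For $A=A(\varepsilon)$ large, Lemma 2.2(i) shows that a path is alive at time $t\,t_N$ with probability at least $1-\varepsilon$. By Lemma 2.1 and (12), for any $b\in[0,\infty)$,
$$\limsup_N\mathbb E\Big|\int\varphi\,dm_N(\eta^t)-U_N\Big|\le C\varepsilon+CA(\varepsilon)b.$$
Use this once with $b=0$, and once with a small $b>0$, for which the theorem is already proved. By Proposition 1.2 and Scheffé's lemma, $f_b(t)\to f_0(t)$ in $L^1$. Letting $b\to0$ and then $\varepsilon\to0$ finishes the proof. $\square$

**4. Proof of the coarse-grained limit.** We now prove Proposition 2.4. The initial configurations are prepared with parameter $M$, and (13) holds. We use test functions $H\in C^\infty(\mathbb T)$ and $\varphi\in C_c(\mathbb T\times(0,\infty))$, and write $\varphi_x=\varphi(x/N,\tau_x/g)$. Given finitely many of them, fix $s_0>0$ below which all the $\varphi$ vanish. The set of deep traps is
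$$\mathcal T=\{x:\tau_x\ge s_0g\}.$$
Constants may depend on $M$, $T$ and the test functions. They do not depend on the parameter $\varepsilon\in(0,1/10)$, which in this section is an averaging length. Terms $o(1)$ refer to $N\to\infty$ at fixed $\varepsilon$.

4.1. *One particle among the others.* Let $P_t$ be the law of $\eta^t$ given $\boldsymbol\tau$. For a configuration $\xi$ define

$$W(x)=W(t,\xi,x)=\frac g{\tau_x}P_t(\xi+\delta_x)\quad\text{if }x\notin\xi,\qquad W(x)=0\quad\text{if }x\in\xi.\tag{22}$$

This is the reduced Campbell measure of $P_t$, weighted by the jump rate. For every function $A$,

$$\sum_\xi W(x)A(\xi)=\frac g{\tau_x}\,P_t[\eta_xA(\eta\setminus\{x\})].\tag{23}$$

Orient each edge $e$ in the positive direction, and let $\nabla$ be the difference along it. A function of sites is evaluated at an edge through its starting point. Let $\nabla^\circ$ equal $\nabla$ on edges whose two ends are vacant in $\xi$, and zero on the others. We abbreviate
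$$\langle\,\cdot\,\rangle=\mathbb E\int_0^T\sum_\xi(\,\cdot\,)\,dt.$$
Let $Z$ be the union of $\mathcal T$ and a sample of $\nu$. After averaging over $\boldsymbol\tau$, this is a Bernoulli set of density at most $Cp$, by (1).

LEMMA 4.1. (i) *For every $F$,*
$$\frac d{dt}P_t[F]=-\frac{pN^2}{2d}\sum_\xi\sum_e\nabla^\circ W(e)\,\nabla^\circ F(\xi+\delta_\cdot)(e).$$

(ii) *If $A\ge0$ is increasing in $\xi$, then $\sum_\xi W(x)A(\xi)\le M\nu[A]$. In particular, if $A(\xi,\mathcal T)\ge0$ is increasing in both sets, then $\langle W(x)A\rangle\le MT\,\mathbb EA(Z,Z)$.*

(iii) $\langle\sum_e(\nabla^\circ\sqrt W)^2\rangle\le CN^{d-2}$.

PROOF. For (i), substitute $\xi=\eta-\delta_x$ in $P_t[LF]$, combine the two directions of each edge, and use $t_N/g=pN^2$.

Since $\nu$ is invariant and the dynamics preserves inclusion, $\nu$ dominates $P_t$. The function $\eta_xA(\eta\setminus\{x\})$ is increasing, and $(g/\tau_x)\nu[\eta_x]\le M$. So (23) gives (ii).

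The logarithm of $P_t/\nu$ at $\xi+\delta_x$ is $\log W(x)$ plus a term independent of $x$. By (i), the relative entropy $\operatorname{Ent}(P_t|\nu)$ decreases at rate
$$\frac{pN^2}{2d}\sum_{\xi,e}\nabla^\circ W\,\nabla^\circ\log W\ge\frac{2pN^2}d\sum_{\xi,e}(\nabla^\circ\sqrt W)^2.$$
Each initially occupied site has $\nu[\eta_x]\ge1/2$. Therefore
$$\operatorname{Ent}(P_0|\nu)\le-P_0[\log\nu(\eta)]\le P_0[|\eta|]\log2+\sum_x\log(1+M\tau_x/g).$$
By (1), the right-hand side has mean at most $Cn$. This proves (iii). $\square$

4.2. *Replacement estimates.* The depths have disappeared from Lemma 4.1(i) and (iii). Only the Dirichlet form of the simple random walk on the vacant set remains. We now extend $W$ across the occupied sites.

Two sites are $*$-adjacent if they are at distance one. Let $r(x)=r(x,\xi)$ be the largest integer $j\le\sqrt N$ such that $\xi$ contains a self-avoiding $*$-path of $j$ sites within distance $j$ of $x$. If there is none, set $r(x)=0$. This function is increasing in $\xi$. Counting paths gives, for every $a>0$,

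$$\mathbb P[r(x,Z)\ge j]\le(Cp)^j,\qquad\mathbb E[(1+r(x,Z))^a\mid y,z\in Z]\le C_a.\tag{24}$$

By Lemma 4.1(ii), configurations with $\max_xr(x)=\lfloor\sqrt N\rfloor$ contribute less than any negative power of $N$ to all sums below. We omit them.

For the remaining $\xi$, Lemma A.4 provides disjoint *holes* $K$ that cover $\xi$. Their $*$-boundaries $\partial K$ are connected and avoid all holes, and

$$r(x)\ge\operatorname{diam}K+1\qquad\text{for }x\in K\cup\partial K.\tag{25}$$

Define $\widetilde W=W$ outside the holes, and $\widetilde W=\min_{\partial K}W$ on $K$. Set
$$J=|\nabla\widetilde W|+|\nabla^\circ W|,\qquad\kappa_R(y)=(|y|\vee R)^{1-d}\mathbf 1\{|y|\le2\varepsilon N\},\qquad\vartheta(R)=\sum_{|y|\le N}(|y|\vee R)^{2-2d}.$$

LEMMA 4.2. (i) $\langle\sum_e|\nabla\widetilde W-\nabla^\circ W|\rangle\le CN^{d-1}\sqrt p$ *and* $\langle\sum_eJ\rangle\le CN^{d-1}$.

(ii) $\langle(1+|\mathcal T|/n)\sum_x|\widetilde W-W|\rangle\le CN^d\sqrt p$ *and* $\langle\sum_{x\in\mathcal T\setminus\xi}|\widetilde W-W|\rangle\le Cnp$.

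(iii) *For each $x$, let $A_x$ be an increasing event that depends on $\xi\setminus\{x\}$ and has probability at most $a$ when $\xi$ is replaced by $Z$. Then, for $R\ge1$,*
$$\Big\langle\sum_{x\in\mathcal T}\mathbf 1_{A_x}\sum_e\kappa_R(e-x)J(e)\Big\rangle\le Cn\Big[\varepsilon+\Big(\frac{\sqrt a\,\gamma\vartheta(R)}{b_N}\Big)^{1/2}\Big].$$

PROOF. The gradients $\nabla\widetilde W$ and $\nabla^\circ W$ differ only on edges that meet a hole $K$. On such an edge, $|\nabla\widetilde W|\le\sum_{e'\subset\partial K}|\nabla^\circ W(e')|$, because $\partial K$ is connected. At most $2d(\operatorname{diam}K+1)^d$ edges meet $K$, and an edge lies in the boundary of at most $3^d$ holes.

Let $v\ge0$ be a weight on sites, and put $v^*(y)=\max\{v(y'):|y'-y|\le r(y)+1\}$. On an edge with ends $y,y'$ we have $|\nabla^\circ W|=|\nabla^\circ\sqrt W|(\sqrt{W(y)}+\sqrt{W(y')})$. So (25), the Cauchy–Schwarz inequality and Lemma 4.1(iii) give

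$$\Big\langle\sum_ev\,|\nabla\widetilde W-\nabla^\circ W|\Big\rangle^2\le CN^{d-2}\Big\langle\sum_yW(y)\,r(y)^{2d}v^*(y)^2\Big\rangle,\tag{26}$$

$$\Big\langle\sum_evJ\Big\rangle^2\le CN^{d-2}\Big\langle\sum_yW(y)(1+r(y))^{2d}v^*(y)^2\Big\rangle.\tag{27}$$

Taking $v=1$ and using Lemma 4.1(ii) and (24) proves (i).

By (25),
$$|\widetilde W(x)-W(x)|\le\mathbf 1\{r(x)\ge1\}\sum_{|y-x|\le r(x)}W(y).$$
The first bound in (ii) follows from Lemma 4.1(ii), (24) and $\mathbb E|Z|^2\le Cn^2$. For the second, note that $r(x,\xi)=r(x,\xi\setminus\{x\})$ when $x\notin\xi$, and that $r(x,Z\setminus\{x\})$ is independent of the event $x\in Z$.

For (iii), take $v(y)=\sum_{x\in\mathcal T}\mathbf 1_{A_x}\kappa_R(y-x)$. Then
$$v^*(y)\le(2+r(y))^{d-1}\sum_{x\in\mathcal T,\ |x-y|\le3\varepsilon N}\mathbf 1_{A_x}(|x-y|\vee R)^{1-d}.$$
Insert this in (27), apply Lemma 4.1(ii), and expand the square. For each $y$, the off-diagonal terms contribute at most $C(p\varepsilon N)^2$, by (24). By (24) and the Cauchy–Schwarz inequality, the diagonal terms contribute at most $Cp\sqrt a\,\vartheta(R)$. Since $n=pN^d$ and $b_N=p\gamma N^2$, (iii) follows. $\square$

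We always have $\gamma\vartheta(1)\le C$. In case (K) we choose the proximity scale $R=N^{2/d}/(\log N)^2$. For every $d\ge2$ it satisfies

$$pR^d\to0,\qquad\gamma\vartheta(R)\to0.\tag{28}$$

Let $h$ and $\omega$ be the equilibrium potential and the exit distribution at this scale, as defined in Lemma A.2. In case (P), put $R=1$ and $\omega=\delta_0$.

Let $\iota_\varepsilon\le C\varepsilon^{-d}$ be a continuous even probability density supported in $\{|x|\le\varepsilon\}$, and define
$$W^\varepsilon(x)=N^{-d}\sum_y\iota_\varepsilon(y/N)W(x+y).$$
In both cases $\gamma\vartheta(R)/b_N\to0$. Apply Lemma A.3 to $\widetilde W$, then Lemma 4.2(iii) with $a=1$, and then Lemma 4.2(ii). The result is

$$\Big\langle\sum_{x\in\mathcal T}\Big|\sum_y\omega(y)\widetilde W(x+y)-W^\varepsilon(x)\Big|\Big\rangle\le(C\varepsilon+o(1))\,n.\tag{29}$$

4.3. *Evolution of the observables.* Let $Y_H$ and $Y_\varphi$ be the integrals of $H$ and $\varphi$ against $m_N$. Their velocities will be
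$$V_H=\frac1{2dN^d}\sum_xW(x)\Delta H(x/N),\qquad V_\varphi=\frac1n\sum_x\varphi_x\big[(1-\xi_x)W^\varepsilon(x)-W(x)\big].$$
In case (P), (29) and Lemma 4.2(ii) already give

$$\langle|V_\varphi|\rangle\le C\varepsilon+o(1).\tag{30}$$

LEMMA 4.3. *Let $Y=(Y_i)$ be a finite family of these observables, all of type $Y_H$ in case* (P). *Let $\Psi$ be smooth and bounded, with bounded derivatives. Then, uniformly in $t\le T$,*
$$\Big|\mathbb E\Psi(Y(\eta^t))-\mathbb E\Psi(Y(\eta^0))-\Big\langle\mathbf 1_{[0,t]}\sum_i\partial_i\Psi(Y(\xi))V_i\Big\rangle\Big|\le C\varepsilon+o(1).$$

PROOF. We first modify $Y_\varphi$ so that a particle near a deep trap is counted according to its chance of falling into it. This plays the role that the merging of repeated visits plays in [5]. Let $\mathcal T^\circ$ consist of the sites of $\mathcal T$ with no other site of $\mathcal T$ within distance $4R$. Set $\widehat Y_H=Y_H$ and
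$$\widehat Y_\varphi(\eta)=\frac1n\sum_{x\in\mathcal T^\circ}\varphi_xF_x(\eta),\qquad F_x(\eta)=\max_y\eta_y\,h(y-x).$$
Adding a particle changes each $\widehat Y_i$ by $O(1/n)$. By the mean value theorem,

$$\nabla^\circ\Psi(\widehat Y(\xi+\delta_\cdot))=\sum_i\big[\partial_i\Psi(\widehat Y(\xi))+O(1/n)\big]\nabla^\circ\widehat Y_i(\xi+\delta_\cdot).\tag{31}$$

Insert this in Lemma 4.1(i). We have $|\nabla H(\cdot/N)|\le C/N$, and by Lemma A.2,
$$|\nabla^\circ F_x(\xi+\delta_\cdot)(e)|\le|\nabla h(e-x)|\le C\gamma\kappa_1(e-x).$$
So Lemma 4.2(i) and (iii) show that the $O(1/n)$ terms in (31) contribute $O(1/n)$ in total.

For an observable $Y_H$, the coefficient of $\partial_i\Psi(\widehat Y(\xi))$ is
$$-\frac{N^{2-d}}{2d}\sum_e\nabla^\circ W\,\nabla H(\cdot/N).$$
By Lemma 4.2(i) we may replace $\nabla^\circ W$ by $\nabla\widetilde W$, at cost $O(\sqrt p)$. Summation by parts and Lemma 4.2(ii) then give $V_H$, with error $o(1)$.

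For $\widehat Y_\varphi$ we are in case (K), where $pN^2=1/\gamma$. The coefficient is $n^{-1}\sum_{x\in\mathcal T^\circ}\varphi_xI_x$, with
$$I_x=-\frac1{2d\gamma}\sum_e\nabla^\circ W\,\nabla^\circ F_x(\xi+\delta_\cdot).$$
We compare $I_x$ with
$$I'_x=-\frac{1-\xi_x}{2d\gamma}\sum_e\nabla\widetilde W\,\nabla h(\cdot-x)=\frac{\gamma'}\gamma(1-\xi_x)\Big[\sum_y\omega(y)\widetilde W(x+y)-\widetilde W(x)\Big].$$
The last identity, with $\gamma'/\gamma\to1$, comes from Lemma A.2.

If $x\in\xi$, then $F_x(\xi+\delta_\cdot)=1$ and $I_x=I'_x=0$. If no hole comes within distance $2R$ of $x$, then again $I_x=I'_x$. In the remaining case the event
$$A_x=\{r(y,\xi\setminus\{x\})\ge1\text{ for some }|y-x|\le2R\}$$
occurs, and $|I_x|+|I'_x|\le C\sum_e\kappa_1(e-x)J(e)$. Lemma 4.2(iii) applies with $a=CpR^d\to0$. So replacing $I_x$ by $I'_x$ costs $C\varepsilon+o(1)$.

By (29) and Lemma 4.2(ii), we may next replace $I'_x$ by $(1-\xi_x)W^\varepsilon(x)-W(x)$, at the same cost. By Lemma 4.1(ii) and (28), restoring the sites of $\mathcal T\setminus\mathcal T^\circ$ costs at most $C\,\mathbb E|\mathcal T\setminus\mathcal T^\circ|/n=o(1)$. We have arrived at $V_\varphi$.

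It remains to replace $\widehat Y$ by $Y$. For a set $S$, let $nD(S)$ be the number of its sites that have another of its sites within distance $4R$. Then $|\widehat Y-Y|(\xi)\le CD(\xi\cup\mathcal T)$, and $\mathbb ED(Z)\to0$ by (28). This handles the two boundary terms. By Lemma 4.1(ii), the change in the time integral is at most $C\,\mathbb E[(D(Z)\wedge1)(1+|Z|/n)]=o(1)$. $\square$

4.4. *Passage to the limit.* Let $\mathcal F$ be the compact set of measures with density $0\le f\le Ms/(1+Ms)$. We regard $Y_H$ and $Y_\varphi$ also as functions on $\mathcal F$, and call $\Psi(Y)$ a cylinder function.

By (1) and Chebyshev's inequality, the measure $m_N$ of a sample of $\nu$ converges in probability to $Ms/(1+Ms)$. By domination, $\operatorname{dist}(m_N(\eta^t),\mathcal F)\to0$ in probability, uniformly in $t$. Define measures $\Lambda_N$ by
$$\int A\,d\Lambda_N=\Big\langle N^{-d}\sum_yW(y)\,A(t,m_N(\xi),y/N)\Big\rangle.$$
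By Lemma 4.1(ii), their time marginals are at most $M\,dt$, and the mass of $m_N(\xi)$ is uniformly integrable under them. The same lemma, applied to $\max_{\xi'\subset\xi}\operatorname{dist}(m_N(\xi'),\mathcal F)$, shows that they concentrate near $\mathcal F$.

Along a subsequence, then, $\Lambda_N$ converges to a measure $\Lambda$ on $[0,T]\times\mathcal F\times\mathbb T$, and $dt\,\mathbb P[m_N(\eta^t)\in df]$ converges to some $dt\,Q_t(df)$.

We have $\mathbb E\sum_\xi|V_i|\le C$, uniformly in $t$ and $\varepsilon$. So Lemma 4.3 shows that the functions $t\mapsto\mathbb E\Psi(Y(\eta^t))$ are asymptotically Lipschitz. In case (K) we may thus assume that $Q_t$ is continuous and that the law of $m_N(\eta^t)$ converges to it uniformly in $t$. In case (P) the same holds for the law of $\pi_N(\eta^t)$.

Let $A$ be a cylinder function and $I\subset[0,T]$ an interval. Put $\Phi_f(x)=\int\varphi(x,s)(1-f(x,s))\mu(ds)$. Then

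$$\langle\mathbf 1_IAV_H\rangle\to\frac1{2d}\int\mathbf 1_IA(f)\,\Delta H(y)\,d\Lambda,\tag{32}$$

$$\langle\mathbf 1_IAV_\varphi\rangle\to B^\varepsilon_\varphi:=\int\mathbf 1_IA(f)\,(\iota_\varepsilon*\Phi_f)(y)\,d\Lambda-\int_I\!\int A\,Y_{\varphi/s}\,dQ_t\,dt.\tag{33}$$

For the first term of (33) we used the law of large numbers for $n^{-1}\sum_x\varphi_x\iota_\varepsilon(y-x/N)$, which may be inserted because $\sum_\xi W\le M$ for every $\boldsymbol\tau$. For the second we used (23).

LEMMA 4.4. *There is a Borel function $0\le u\le M$ such that $\Lambda=u(t,f,y)\,dt\,Q_t(df)\,dy$.*

PROOF. Take $A\ge0$ and $\varphi(x,s)=\chi(x)\beta(s)$. Here $\chi,\beta\ge0$ are continuous, $\beta$ is supported in $[\delta,2\delta]$, and $\int\beta\,d\mu=1$. Uniformly on $\mathcal F$,

$$Y_\varphi=O(\delta),\qquad\Phi_f=\chi+O(\delta),\qquad Y_{\varphi/s}\le M\int\chi.\tag{34}$$

We claim that $\limsup_{\varepsilon\to0}|B^\varepsilon_\varphi|=O(\delta)$. In case (P) this follows from (30). In case (K), apply Lemma 4.3 at the two ends of $I$ to the cylinder function $Y_\varphi A$, cut off outside a neighborhood of $\mathcal F$. Let $N\to\infty$ and then $\varepsilon\to0$. The term in which $Y_\varphi$ is differentiated is $B^\varepsilon_\varphi$. All other terms carry the factor $Y_\varphi$, and are $O(\delta)$ by (34).

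Letting $\delta\to0$, we obtain
$$\int\mathbf 1_IA(f)\chi(y)\,d\Lambda\le M\int\chi\,dy\int_I\!\int A\,dQ_t\,dt.$$
Cylinder functions are dense in $C(\mathcal F)$, so the lemma follows. $\square$

PROOF OF PROPOSITION 2.4. Lemma 4.4 allows us to let $\varepsilon\to0$ in (33). The limits of (32) and (33) become $\int_I\int Ac_H\,dQ_t\,dt$ and $\int_I\int Ac_\varphi\,dQ_t\,dt$, where
$$c_H(t,f)=\frac1{2d}\int u\,\Delta H\,dx,\qquad c_\varphi(t,f)=\iint\varphi\,[u(1-f)-f/s]\,dx\,d\mu,$$
and $u=u(t,f,x)$. Lemma 4.3 becomes the continuity equation

$$\int\Psi(Y)\,dQ_t-\int\Psi(Y)\,dQ_0=\int_0^t\!\int\sum_i\partial_i\Psi(Y)\,c_i\,dQ_{t'}\,dt'.\tag{35}$$

We use the superposition principle of Ambrosio and Trevisan ([2], Theorem 7.1) in the following form. Suppose that a weakly continuous family of probability measures on $\mathbb R^{\mathbb N}$ satisfies (35) for all cylinder functions, with each $c_i$ Borel and bounded. Then it is the family of marginals of a random path whose coordinates are absolutely continuous and solve $\dot Y_i=c_i(t,Y)$.

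In case (K), embed $\mathcal F$ in $\mathbb R^{\mathbb N}$ through countable dense families of functions $H$ and $\varphi$. The random path stays in the compact image of $\mathcal F$, and its differential equations are the weak form of (15). This proves (i).

In case (P), (30) shows that $c_\varphi=0$ for $dt\,Q_t(df)$-almost every $(t,f)$. Hence $u(1-f)=f/s$, that is, $f=su/(1+su)$. Integrating against $\mu$ gives $\rho=K_\alpha u^\alpha$. So $f=f^{\rm FD}[\rho]$, and $c_H$ is a function of $\rho$ alone. The superposition principle, now with the coordinates $Y_H$ only, yields a random bounded solution of (9) with the required marginals. This proves (ii). $\square$

## APPENDIX: PROPERTIES OF THE LATTICE

LEMMA A.1. *In the notation of Section 2, $G\le C/\gamma$ if $\ell=o(N^d)$, and $G\ge c/\gamma$ if $\ell\ge N$.*

PROOF. By Fourier expansion, the return probability of the rate-one walk on $\mathbb T_N$ at time $t$ is at most $N^{-d}+C(1+t)^{-d/2}e^{-ct/N^2}$. Integrating against $e^{-t/k}$ gives $G\le G\ell/N^d+C/\gamma$, which proves the upper bound. The return probability is also at least $c(1+t)^{-d/2}$, and $k\ge\ell-1$. This proves the lower bound. $\square$

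LEMMA A.2. *Let $R=N^{2/d}/(\log N)^2$. There are a function $0\le h\le1$ with $h(0)=1$ and a probability distribution $\omega\le CR^{-d}$, both supported in $\{|y|\le R+1\}$, such that $|\nabla h(y)|\le C\gamma(|y|\vee1)^{1-d}$ and, for all functions $V$,*
$$\frac1{2d}\sum_e\nabla V\,\nabla h=\gamma'\Big[V(0)-\sum_y\omega(y)V(y)\Big],\qquad\text{where }\gamma'/\gamma\to1.$$

PROOF. Consider the simple random walk from $0$, killed on leaving a centered Euclidean ball. Let $\bar G$ and $\omega$ be the averages of its Green's function and of its exit distribution over radii in $[R/2,R]$. Put $\gamma'=1/\bar G(0)$ and $h=\gamma'\bar G$. With $P$ the transition operator, $(I-P)\bar G=\delta_0-\omega$, which is the stated identity.

We use the classical estimates in Sections 1.5–1.7 of [12]. Each exit distribution is $O(R^{1-d})$, so $\omega\le CR^{-d}$. Next, $\bar G(0)=G_d(0)+o(1)$ if $d\ge3$, and $\bar G(0)=(2/\pi)\log R+O(1)$ if $d=2$. Finally, $\bar G$ is the convolution of $\delta_0-\omega$ with the Green's function of $\mathbb Z^d$, or with minus the potential kernel if $d=2$. The gradient of either kernel is $O((|y|\vee1)^{1-d})$, which gives the bound on $\nabla h$. $\square$

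LEMMA A.3. *Let $1\le R\le R'$. Let $\omega\le CR^{-d}$ and $\omega'\le CR'^{-d}$ be probability distributions supported in $\{|y|\le2R\}$ and $\{|y|\le2R'\}$, respectively. Then, for all $V$,*
$$\Big|\sum_y(\omega(y)-\omega'(y))V(y)\Big|\le C'\sum_{|e|\le2R'}(|e|\vee R)^{1-d}|\nabla V(e)|.$$

PROOF. On a cube of side $j$, the $L^1$ Poincaré inequality bounds the mean deviation of $V$ from its average by $Cj^{1-d}\sum|\nabla V|$. Apply it to centered cubes whose sides grow geometrically from $4R$ to $4R'$, and sum. $\square$

LEMMA A.4. *Let the $*$-clusters of $\xi\subset\mathbb Z^d$ have bounded diameters. The hull of a cluster is its union with the finite components of its complement, and a hole is a maximal hull. Then the holes are disjoint and cover $\xi$. For each hole $K$, the set $\partial K$ of sites outside $K$ that are $*$-adjacent to $K$ is connected and meets no hole.*

PROOF. Let $K$ be the hull of a cluster $S$. A site outside $K$ that is $*$-adjacent to $K$ is $*$-adjacent to $S$, since a shortest lattice path from it to that $*$-neighbor must meet $S$. So $\partial K$ consists of the sites that are $*$-adjacent to $S$ and connected to infinity outside $S$. For finite $*$-connected $S$ this set is nearest-neighbor connected, by Kesten's lemma (see [17]). It contains no site of $\xi$.

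Any other cluster therefore lies either in $K$ or outside the connected set $K\cup\partial K$. It follows that two hulls $K,K'$ are either nested or satisfy $(K\cup\partial K)\cap K'=\varnothing$. $\square$

In Section 4 this lemma is applied to the periodic lift of $\xi$. A hull has the same diameter as its cluster, and a cluster of diameter $j$ contains a self-avoiding $*$-path of $j+1$ sites. This gives (25).
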